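# Kushnirenko's fewnomial bound holds for almost all supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kushnirenko's question asks whether $n$ real polynomials in $n$ variables, with $t$ monomials in total, have at most $\mathrm{poly}(t)^n$ nondegenerate positive common zeros. For fixed $n\ge2$ the best known general bound is $2^{\Theta(t^2)}$. We prove the bound $t^{8n+1}$ for almost all supports, in every degree and for all coefficients simultaneously. A polynomial bound also holds after a small random perturbation of any given support. Both results follow from a deterministic bound. The question for every support remains open.

## 1. Introduction

Let $A=(a_1,\dots,a_t)$ be a list of points of $\mathbb R^n$, with $t>n$. A system supported on $A$ has the form
$$\sum_{j=1}^t c_{ij}X^{a_j}=0,\qquad i=1,\dots,n.\tag{1}$$
Zero coefficients are allowed. *Kushnirenko's question*, which goes back to 1977, asks whether a real system (1) has at most $\mathrm{poly}(t)^n$ nondegenerate solutions in $\mathbb R^n_{>0}$; see [BET, ETT]. It is open even for $n=2$.

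### Previous results

- Khovanskii [Kh] proved the bound $2^{\binom{t-1}2}(n+1)^{t-1}$.
- Bihan and Sottile [BS] improved it to $\frac{e^2+3}4\,2^{\binom k2}n^k$, where $k=t-n-1$. Wang and Wang [WW] recently lowered the constant to $3/2$ for $n\ge2$.
- Bihan [B] and Wang and Wang [WW] constructed systems with $\binom{t-1}n$ positive solutions.
- Polynomial bounds are known for special shapes, such as $O(t^3)$ when $n=2$ and one equation is a trinomial [KPT, ET].
- For Gaussian *coefficients*, the expected number of positive solutions is at most $\mathrm{poly}(t)^n$ [BET, ETT]. These results do not bound the maximum over the coefficients.

Nondegenerate solutions persist when the exponents move. The worst case therefore occurs on an open set of supports, and merely assuming that $A$ is generic gains nothing. To my knowledge, no bound $2^{o(t^2)}$ valid for all coefficients was known for a typical support.

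### New results

**Theorem A.** For every $n$ there is a $t_0$ such that the following holds for all $t\ge t_0$ and all $D$. For all but a fraction $1/t$ of the $t$-element sets $A\subset\{1,\dots,D\}^n$, every real system supported on $A$ has at most $t^{8n+1}$ nondegenerate positive solutions.

The other results count complex solutions. Write $z=x+\mathrm i\theta\in\mathbb C^n$. For a complex $n\times t$ matrix $C$ of rank $n$, put
$$F(z)=C\,\big(e^{\langle a_1,z\rangle},\dots,e^{\langle a_t,z\rangle}\big)^{T}.$$
A *sector* is a set $\mathbb R^n+\mathrm i\theta$. Let $N(A)$ be the supremum, over all such $C$ and all sectors, of the number of zeros of $F$ in the sector. Zeros are always counted with multiplicity, and a non-isolated zero counts as $\infty$.

A system with a nondegenerate solution has rank $n$, so $N(A)$ bounds the number of nondegenerate positive solutions of (1). Dilating $A$ does not change $N(A)$.

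**Theorem B.** Let $\bar a_1,\dots,\bar a_t\in[0,1]^n$ be arbitrary, and let $\sigma,\varepsilon,\eta\in(0,1]$. Put $a_j=\bar a_j+\sigma\xi_j$, with the $\xi_j$ independent and uniform in $[0,1]^n$. With probability at least $1-\varepsilon$,
$$N(A)\le c(n,\eta)\Big(\frac{t^2}\sigma\Big)^{4n}\Big(\frac t{\sigma\varepsilon}\Big)^{\eta}.$$

For the deterministic results, dilate so that **$|a_j|\le1$ for all $j$**. A *frame* consists of an $n$-element set $I\subset\{1,\dots,t\}$ and a map $\tau$ from $I$ to its complement. Its matrix $E$ has rows $a_i-a_{\tau(i)}$, for $i\in I$. Define
$$\kappa(A)=\max\Big(1,\ \max_{\text{frames}}\|E^{-1}\|\Big)\in[1,\infty].$$

Call $I$ a *basis* if the minor $\det C_I$ is nonzero. Call a frame *active* if $I$ and all the sets $I-i+\tau(i)$ are bases. Define $\kappa(A,C)\le\kappa(A)$ by the same formula, using only active frames.

**Theorem C.** If $\kappa=\kappa(A,C)<\infty$, then all zeros of $F$ are isolated, and each sector contains at most
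$$150\,\big(4000\,n^5t^4\kappa^4\log^2(2t)\big)^n$$
of them.

An exponent linear in $n$ is necessary here. The system $\prod_{j=1}^d(X_i-j)=0$, $i=1,\dots,n$, has $d^n$ positive solutions. Listing the exponents of each equation separately gives $t=n(d+1)$ and $\kappa(A,C)=d$.

A *$\gamma$-slab* is a set $\{a:|\langle a,y\rangle-b|\le\gamma\}$ with $|y|=1$. If thin slabs contain few exponents, the dependence on $\kappa$ becomes logarithmic.

**Theorem D.** Let $0<\gamma\le1$. Suppose that $\kappa=\kappa(A)<\infty$ and that every $\gamma$-slab contains at most $m$ points of $A$. Then
$$N(A)\le c(n,m)\left(\frac{t^2\log(2t\kappa)}{\gamma^2}\right)^{2n}.$$

These theorems do not improve the known bound for the worst support. The constants in Theorems A, B and D come from o-minimality and are not made explicit.

### The method and its sources

The starting point is Forsgård's approach to fewnomials [F, §7], which he carried out for two variables and four monomials. He counts complex roots in a sector, row-reduces the system, and confines the roots using lopsidedness of the reduced equations. A transversality condition on the Newton polygons keeps the roots from escaping to infinity.

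We follow this plan for any number of monomials, with $\kappa$ measuring the transversality. Forsgård uses lopsidedness of arguments. We use its counterpart for moduli, due to Purbhoo [P].

The new step is to show that failure of lopsidedness forces a certain Lipschitz function to be strictly convex. This gives an integrable weight that is plurisubharmonic wherever $F$ is small. We can then count zeros by integration by parts, with no lower bound for $|F|$ on that region. The integration by parts is in the style of the Chern–Levine–Nirenberg and Oka inequalities [De, FS].

## 2. Lopsidedness and convexity

Let $W_z\subset\mathbb C^t$ be the row space of $C\,\mathrm{diag}(e^{\langle a_j,z\rangle})$. Its elements are the lists of terms, at $z$, of the linear combinations of the equations. Define
$$q(z)=\max\Big\{\big|\textstyle\sum_jv_j\big|^2:\ v\in W_z,\ |v|=1\Big\}\in[0,t].$$
Equivalently, $q=F^*H^{-1}F$, where $H=C\,\mathrm{diag}(e^{2\langle a_j,x\rangle})\,C^*$ is positive definite. Thus $q$ is smooth and locally comparable to $|F|^2$.

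For a basis $I$, row reduction turns $F=0$ into
$$1+\sum_{j\notin I}r_{ij}(z)=0\quad(i\in I),\qquad r_{ij}(z)=\pm\frac{\det C_{I-i+j}}{\det C_I}\,e^{\langle a_j-a_i,z\rangle}.\tag{2}$$
The lists of terms $v^{(i)}$ of these equations form a basis of $W_z$. The moduli $|r_{ij}|$ depend only on $x$. If $I$ maximizes $|\det C_I|e^{\langle a_I,x\rangle}$, where $a_I=\sum_{i\in I}a_i$, then all $|r_{ij}|\le1$.

For a parameter $P\ge1$, put
$$\Phi(x)=P\log\sum_{I\text{ basis}}\big(|\det C_I|\,e^{\langle a_I,x\rangle}\big)^{1/P}.$$
Let $p_I$ be the probability distribution on bases proportional to the summands. Differentiation gives
$$\nabla\Phi=\mathbb E_p[a_I],\qquad \Phi''(x)(y,y)=P^{-1}\,\mathrm{Var}_p\langle a_I,y\rangle .$$
So $\Phi$ is convex and $|\nabla\Phi|\le n$.

**Lemma 1.** For all $x,y\in\mathbb R^n$ there is a basis $I$ such that
$$\sum_{(i,j):\ |r_{ij}|\ge e^{-P}}\langle a_i-a_j,y\rangle^2\ \le\ 11\,ntP\;\Phi''(x)(y,y).$$

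*Proof.* Let $g_I=\langle a_I,y\rangle$, with mean $\bar g$. Write $I\sim I'$ if $I'=I-i+j$. In that case $p_{I'}/p_I=|r_{ij}|^{1/P}$, so $|r_{ij}|\ge e^{-P}$ implies $p_I\le e\min(p_I,p_{I'})$.

Each basis has at most $nt$ neighbours. Summing over ordered pairs, the $p$-average of the left side is at most
$$e\sum_{I\sim I'}\min(p_I,p_{I'})(g_I-g_{I'})^2\le 2e\sum_{I\sim I'}\big(p_I(g_I-\bar g)^2+p_{I'}(g_{I'}-\bar g)^2\big)\le4e\,nt\,\mathrm{Var}_p\,g .$$
Some basis gives at most the average, and $4e<11$. ∎

## 3. Counting zeros with a weight

Write $dd^c=\frac{\mathrm i}{2\pi}\partial\bar\partial$ and $\beta=dd^c|z|^2$. A ball of radius $R$ has $\beta^n$-measure $R^{2n}$. We abbreviate plurisubharmonic to psh.

We use the following standard consequence of the continuity and comparison theorems for Monge–Ampère operators [De, Ch. III, §§4 and 7].

> **Fact.** Let $\zeta$ be an isolated zero of $F$ of multiplicity $\mu$. Suppose that smooth psh functions $U_\varepsilon$ decrease to a function equal to $\log|F|^2+O(1)$ near $\zeta$. Then $\liminf_{\varepsilon\to0}\int_V(dd^cU_\varepsilon)^n\ge\mu$ for every ball $V$ centred at $\zeta$.

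**Lemma 2.** For every $\varepsilon>0$, the function $\log(q+\varepsilon)+|z|^2$ is psh.

*Proof.* Fix $z$, and choose a unit vector $v\in W_z$ attaining $q(z)$. Put
$$f(h)=\sum_jv_je^{\langle a_j,h\rangle},\qquad \psi(h)=\log\sum_j|v_je^{\langle a_j,h\rangle}|^2 .$$
The vector $(v_je^{\langle a_j,h\rangle})_j$ lies in $W_{z+h}$. Hence
$$\log(q(z+h)+\varepsilon)\ \ge\ \log\big(|f(h)|^2+\varepsilon e^{\psi(h)}\big)-\psi(h),$$
with equality at $h=0$. At that point, the Levi form of the left side therefore dominates that of the right side.

The first term on the right is psh, being the logarithm of a sum of squared moduli of holomorphic functions. The Levi form of $\psi$ at $0$ in a direction $\xi$ is at most $\sum_j|v_j|^2|\langle a_j,\xi\rangle|^2\le|\xi|^2$. ∎

**Proposition 3.** Let $0<\rho\le1$ and $B\ge0$. Let $\varphi:\mathbb C^n\to\mathbb R$ be smooth, with bounded gradient and with $e^\varphi$ integrable. Suppose that
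$$dd^c\varphi\ge-B\beta\ \text{ everywhere},\qquad dd^c\varphi\ge0\ \text{ at every point of }\{q\le\rho\}.$$
Then, summing over the isolated zeros of $F$,
$$\sum_\zeta e^{\varphi(\zeta)}\le\big(1+B\log(2t/\rho)\big)^n\int e^\varphi\beta^n .$$

*Proof.* Put $w=e^\varphi$ and $Q=\log(2t/\rho)$. For $0<\varepsilon\le1$, let $u=\log\frac{q+\varepsilon}{2t}$. This function is bounded and nonpositive, and $u\ge-Q$ where $q>\rho$. Since $dd^cw\ge w\,dd^c\varphi$, the hypotheses give
$$u\,dd^cw\le BQ\,w\beta\quad\text{everywhere}.\tag{3}$$

By Lemma 2, $\omega=\beta+dd^cu\ge0$. Put $J_k=\int w\,\omega^k\wedge\beta^{n-k}$, so that $J_0<\infty$. Suppose that $J_k<\infty$ for some $k<n$, and let $T=\omega^k\wedge\beta^{n-k-1}$. This is a closed positive form.

Let $\chi_L(z)=\chi(z/L)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ near $0$. Stokes' theorem gives
$$\int\chi_Lw\,\omega\wedge T=\int\chi_Lw\,\beta\wedge T+\int u\,dd^c(\chi_Lw)\wedge T .$$
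Because $\nabla\varphi$ is bounded, the form $dd^c(\chi_Lw)-\chi_L\,dd^cw$ lies between $\pm O(1/L)\,w\beta$. As $u$ is bounded and $J_k<\infty$, its contribution tends to $0$ as $L\to\infty$. By (3) and Fatou's lemma, $J_{k+1}\le(1+BQ)J_k$.

Thus $J_n\le(1+BQ)^nJ_0$ for every $\varepsilon$. Now let $\varepsilon\to0$, and apply the Fact in arbitrarily small disjoint balls around any finite set of isolated zeros. ∎

**The weight.** For a centre $z_0=x_0+\mathrm i\theta_0$ and $R\ge1$, put
$$\varphi(z)=\frac{\Phi(x)-\Phi(x_0)}{nR}-2\sqrt{1+|z-z_0|^2/R^2}.\tag{4}$$

**Lemma 4.** This function has the following properties.

1. We have $|\nabla\varphi|\le3/R$ and $\varphi\le-|z-z_0|/R$. Hence $\int e^\varphi\beta^n\le(2n)!\,R^{2n}$.
2. We have $\varphi\ge-4$ on the ball $|z-z_0|\le R$.
3. We have $dd^c\varphi\ge-R^{-2}\beta$ everywhere, and $dd^c\varphi\ge0$ wherever $\Phi''(x)\ge(4n/R)\,\mathrm{Id}$.

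*Proof.* Parts 1 and 2 follow from $|\nabla\Phi|\le n$ and $\int_0^\infty e^{-r}\,d(r^{2n})=(2n)!$.

For part 3, the Levi form of a real function $g$ is $\frac14\big(g''(\xi,\xi)+g''(\mathrm i\xi,\mathrm i\xi)\big)$. The square root in (4) has real Hessian at most $R^{-2}\,\mathrm{Id}$, so the second term contributes at least $-R^{-2}|\xi|^2$. If $\Phi''\ge\lambda\,\mathrm{Id}$, the first term contributes at least $\lambda|\xi|^2/(4nR)$. ∎

## 4. Proof of Theorem C

Take $P=\log(2t)$ and $R=44n^2tP\kappa^2$.

*Convexity where $F$ is small.* Suppose that $q(z)\le1/6$. Let $y$ be a unit vector, and take the basis $I$ given by Lemma 1.

No equation of (2) can be strongly lopsided. Indeed, suppose that for some $i$ all $|r_{ij}|<e^{-P}=1/(2t)$. Then $|\sum_jv^{(i)}_j|\ge1/2$ and $|v^{(i)}|^2\le5/4$, which gives $q(z)\ge1/5$.

So each $i\in I$ has a $\tau(i)\notin I$ with $|r_{i\tau(i)}|\ge e^{-P}$. This is an active frame, and Lemma 1 gives
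$$\kappa^{-2}\le|Ey|^2\le11\,ntP\,\Phi''(x)(y,y).$$
Hence $\Phi''(x)\ge(4n/R)\,\mathrm{Id}$. By Lemma 4, $dd^c\varphi\ge0$ on $\{q\le1/6\}$, for every centre $z_0$.

*The zeros are isolated.* Suppose that $Z$ is a positive-dimensional irreducible component of $\{F=0\}$. It is closed and unbounded. The function $\varphi$ is psh near $Z$ and tends to $-\infty$ at infinity. It therefore attains a maximum on $Z$ without being constant there, contrary to the maximum principle.

*The local count.* Apply Proposition 3 with $\rho=1/6$ and $B=R^{-2}$. Since $n\log(12t)\le R^2$, every closed ball of radius $R$ contains at most $e^5(2n)!\,R^{2n}$ zeros.

*Covering a sector.* At a zero, choose a basis with all $|r_{ij}|\le1$. By (2), there is an active frame with $1/t\le|r_{i\tau(i)}|\le1$ for all $i$. If two zeros in one sector yield the same frame, their real parts satisfy $|E(x-x')|\le\sqrt n\log t$. Then $|x-x'|\le\kappa\sqrt n\log t\le R$.

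There are at most $t^{2n}/n!$ frames. So the number of zeros in a sector is at most
$$e^5\,\frac{(2n)!}{n!}\,(tR)^{2n}\le150\,\big(2n\cdot44^2\,n^4t^4P^2\kappa^4\big)^n .$$
Since $2\cdot44^2<4000$, the theorem follows. ∎

## 5. Proof of Theorem D

Where $\Phi$ is insufficiently convex, the slab condition will show that only boundedly many monomials matter. We first treat systems of bounded size.

We use two results from o-minimality.

- The structures $\mathbb R_{\rm an}$ and $\mathbb R_{\exp}$ are o-minimal [vdD, W]. In particular, the members of a definable family have a uniformly bounded number of connected components.
- A function $[1,\infty)\to\mathbb R$ definable in $\mathbb R_{\rm an}$ grows at most polynomially at infinity [vdD].

A *$d$-chain* is a finite sequence of points in which consecutive points are at distance at most $d$.

**Lemma 5.** Given $n$ and $s_0$, there are $d\in(0,1)$ and $\nu\ge1$ with the following property. Let $k\ge1$. Consider a rank $n$ system with $s\le s_0$ exponents, whose list $A'$ lies in the unit ball and satisfies $\kappa(A')\le k$. Then every $d$-chain in $\{\sqrt q\le(2k)^{-\nu}\}$ stays within distance $1$ of its first point.

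*Proof.* If $s=n$, then $q\equiv n$ and the set is empty. Assume $s>n$.

A translation in $z$ only changes $C$, and row operations do not change $q$. So we may assume that the chain starts at $0$ and that $C$ has orthonormal rows. The pairs $(A',C)$ with $s\le s_0$ and $\kappa(A')\le k$ then form a compact semialgebraic set $\mathcal P_k$. The sets
$$Z(A',C,r)=\{z:\ |z|\le2,\ \sqrt{q(z)}\le r\}$$
form a family definable in $\mathbb R_{\rm an}$.

By Theorem C, $Z(A',C,0)$ is finite whenever $\kappa(A')<\infty$. Its cardinality is therefore at most some $N_0\ge1$ depending only on $n$ and $s_0$. Put $d=1/(3N_0)$.

Let $r(k)$ be the supremum of those $r\in[0,1]$ such that, for all $(A',C)\in\mathcal P_k$, the set $Z(A',C,r)$ can be covered by $N_0$ open balls of radius $d$. This function is definable and nonincreasing.

It is also positive. Otherwise there are $r_l\to0$ and a convergent sequence in $\mathcal P_k$ for which no such covering exists. But the balls of radius $d$ around the zeros of the limit system in $|z|\le2$ give such a covering for large $l$, by compactness.

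Polynomial boundedness now gives a $\nu\ge1$ with $r(k)>(2k)^{-\nu}$ for all $k\ge1$.

Suppose that a $d$-chain leaves the closed unit ball, and stop it at its first exit. It then lies in $|z|\le2$, so the norms of its points lie in $N_0$ intervals of length $2d$. Extend each interval by $d$ to the right. The extended intervals cover an interval of length greater than $1$, but their total length is $3dN_0=1$. This is a contradiction. ∎

Now assume the hypotheses of Theorem D, and fix $C$. All zeros are isolated by Theorem C. In this section, $c$ denotes constants depending only on $n$ and $m$. Take $d$ and $\nu$ from Lemma 5 with $s_0=nm$, and define $P$, $R$ and $K$ by
$$60\,nt\,e^{-P}=(2\kappa)^{-\nu},\qquad R=44n^2tP/\gamma^2,\qquad K=\{\sqrt q\le e^{-P}\}.$$
Then $\log(2t)\le P\le c\log(2t\kappa)$.

For a set $S$ of at most $nm$ indices containing a basis, let $q_S$ be the function $q$ of the system obtained by deleting the columns outside $S$. Lemma 5 applies to
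$$Y_S=\{\sqrt{q_S}\le(2\kappa)^{-\nu}\}.$$

**Lemma 6.** Let $z\in K$, and let $I\subset S$ be a basis. If $|r_{ij}(z)|\le e^{4-P}$ for all $i\in I$ and $j\notin S$, then $z\in Y_S$.

*Proof.* Let $v'$ be a unit vector in the row space at $z$ of the smaller system. It is the restriction to $S$ of $v=\sum_{i\in I}v'_iv^{(i)}\in W_z$. The moduli of the coordinates of $v$ outside $S$ sum to at most $nt\,e^{4-P}\le1$. Hence $|v|\le2$, and
$$\Big|\sum_jv'_j\Big|\le2\sqrt{q(z)}+nt\,e^{4-P}\le60\,nt\,e^{-P}.\qquad∎$$

### Step 1. A closed ball of radius $R$ contains at most $cR^{2n}$ zeros

Call $z$ *flat* if $\Phi''(x)(y,y)<4n/R=\gamma^2/(11ntP)$ for some unit vector $y$.

Let $z_1\in K$ be flat. Take the basis $I$ of Lemma 1 for this point and direction, and put
$$S=I\cup\{j:\ |r_{ij}(z_1)|\ge e^{-P}\text{ for some }i\}.\tag{5}$$
By Lemma 1, each $a_j$ with $j\in S$ lies in one of the $n$ slabs $|\langle a-a_i,y\rangle|\le\gamma$, $i\in I$. Thus $|S|\le nm$.

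On the ball $|z-z_1|\le2$, each $|r_{ij}|$ is at most $e^4$ times its value at $z_1$. By Lemma 6, the part of $K$ in this ball lies in $Y_S$. By Lemma 5, no $d$-chain in $K$ starting at $z_1$ can leave the ball $|z-z_1|\le1$.

Partition $K$ into classes, two points being equivalent if a $d$-chain in $K$ joins them. Distinct classes are at distance at least $d$. Call a class $G$ *special* if it contains a flat point $z_G$. We have shown that such a class lies within distance $1$ of $z_G$.

For each special class, mollify the indicator function of its $d/4$-neighbourhood at radius $d/8$. The resulting function $\chi_G$ equals $1$ near $G$ and is supported within $3d/8$ of $G$. Its first and second derivatives are bounded by $c$. The supports are disjoint and locally finite.

With $\varphi$ as in (4), put
$$\tilde\varphi=\varphi+\sum_{G\text{ special}}\chi_G\cdot\big(\varphi(z_G)-\varphi\big).$$
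On the support of $\chi_G$ we have $|\varphi-\varphi(z_G)|\le6/R$. So $|\tilde\varphi-\varphi|\le1$, and $\nabla\tilde\varphi$ is bounded. On that support, the product rule gives
$$dd^c\tilde\varphi\ge(1-\chi_G)\,dd^c\varphi-(c/R)\beta .$$
By Lemma 4, after enlarging $c$, we have $dd^c\tilde\varphi\ge-(c/R)\beta$ everywhere.

Moreover, $dd^c\tilde\varphi\ge0$ at every point of $K$. Near a point of a special class, $\tilde\varphi$ is constant. Any other point of $K$ is not flat, and $\tilde\varphi=\varphi$ near it, so Lemma 4 applies.

Apply Proposition 3 to $\tilde\varphi$, with $\rho=e^{-2P}$ and $B=c/R$. Since $\log(2t/\rho)\le3P\le R$, the ball $|z-z_0|\le R$ contains at most $cR^{2n}$ zeros.

### Step 2. The zeros in a sector lie in $ct^{2n}$ closed balls of radius $R$

Absorb $\theta$ into $C$, so that the sector is $\mathbb R^n$. The sets
$$\Omega_I=\{x:\ |r_{ij}(x)|\le1\text{ for all }i,j\},$$
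indexed by the bases, cover $\mathbb R^n$.

Split each $\Omega_I$ according to which of the inequalities $|r_{ij}|\ge e^{-P}$ hold. These are at most $nt$ affine conditions on $x$, so they produce at most $ct^n$ pieces. There are thus at most $ct^{2n}$ pieces in all. On each piece $\Omega$, the set $S$ defined as in (5) is constant. It suffices to cover the zeros in $\Omega$ by $c$ balls of radius $R$.

*Case $|S|>nm$.* Let $x\ne x'$ lie in $\Omega$, and put $y=(x-x')/|x-x'|$. Some $j\in S$ has $a_j$ outside all $n$ slabs $|\langle a-a_i,y\rangle|\le\gamma$, $i\in I$. Then $j\notin I$, and for some $i$ we have $e^{-P}\le|r_{ij}|\le1$ throughout $\Omega$. Therefore
$$\gamma|x-x'|\le|\langle a_j-a_i,x-x'\rangle|\le P .$$
So $\Omega$ has diameter at most $P/\gamma\le R$.

*Case $|S|\le nm$.* By Lemma 6, the zeros in $\Omega$ lie in $Y_S\cap\mathbb R^n$. This set belongs to a family definable in $\mathbb R_{\exp}$ that depends only on $n$ and $m$. Hence it has at most $c$ connected components. Any two points of a component are joined by a $d$-chain in it, so each component has diameter at most $1$ by Lemma 5.

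Steps 1 and 2 give $N(A)\le c\,t^{2n}R^{2n}$, which is Theorem D. ∎

## 6. Random supports

**Lemma 7.** Let $a_1,\dots,a_t$ be independent random points of the unit ball. Suppose that, for all $r\ge r_0$, each $a_j$ lies in any given $r$-slab with probability at most $\Gamma r$. Then, for positive $r,\gamma\in[r_0,1]$:

1. The probability that $\kappa(A)>\sqrt n/r$ is at most $n\Gamma t^{2n}r$.
2. The probability that some $\gamma$-slab contains more than $m$ of the points is at most $(5/\gamma)^{n+1}(3\Gamma t\gamma)^m$.

*Proof.* For part 1, fix a frame and an index $i\in I$. The point $a_i$ occurs only in row $i$ of $E$. Conditionally on the other points, that row is within distance $r$ of the span of the other rows with probability at most $\Gamma r$. If this happens for no row, then every column of $E^{-1}$ has norm at most $1/r$. A union bound over rows and frames finishes the argument.

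For part 2, a $\gamma$-slab meeting the unit ball has $|b|\le2$. Choose $\gamma$-nets for $y$ and $b$, with at most $(5/\gamma)^{n+1}$ pairs in total. Within the unit ball, every $\gamma$-slab lies in the $3\gamma$-slab of one of these pairs. Each such slab contains $m$ or more of the points with probability at most $t^m(3\Gamma\gamma)^m$. ∎

**Proof of Theorem B.** Divide the points by $2\sqrt n$. Every unit vector has a coordinate of modulus at least $1/\sqrt n$. Conditioning on the other coordinates of $\xi_j$ shows that Lemma 7 applies with $r_0=0$ and $\Gamma=4n/\sigma$. Put
$$T=\frac{\Gamma t}\varepsilon\ge8,\qquad\alpha=\frac\eta{8n},\qquad\gamma=\frac{T^{-\alpha}}{3\Gamma t},\qquad m=\Big\lceil\frac{4n+5}\alpha\Big\rceil,\qquad r=\frac\varepsilon{2n\Gamma t^{2n}} .$$

The first bad event in Lemma 7 has probability at most $\varepsilon/2$. Since $5/\gamma\le T^4$, the second has probability at most $T^{4n+4-\alpha m}\le1/T\le\varepsilon/2$. Outside these events $\log(2t\kappa)\le c\log T$, and Theorem D gives
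$$N(A)\le c\,t^{4n}(\Gamma t)^{4n}\,T^{\eta/2}(\log T)^{2n}\le c'\,(t^2\Gamma)^{4n}\,T^\eta ,$$
with constants depending only on $n$ and $\eta$. ∎

**Proof of Theorem A.** Implied constants depend only on $n$. If $D\le t^8$, Bézout's theorem gives at most $(nD)^n\le t^{8n+1}$ solutions once $t\ge n^n$.

Assume $D>t^8$. Choose $t$ independent uniform points of $\{1,\dots,D\}^n$, and divide them by $D\sqrt n$. Each lies in a given $r$-slab with probability at most $2nr+1/D$. So Lemma 7 applies with $\Gamma=3n$ and $r_0=1/D$.

Take $\gamma=t^{-1-1/(8n)}$ and $m=8n(2n+4)$. By Lemma 7, the slab condition fails with probability $O(t^{-2})$.

We claim that $\log\kappa(A)=O(\log t)$, except with probability $O(t^{-2})$. If $D\ge t^{2n+2}$, this is Lemma 7 with $r=t^{-2n-2}$.

Suppose instead that $t^8<D<t^{2n+2}$. Katznelson [Ka] proved that there are $O(D^{n^2-n}\log D)$ singular integer $n\times n$ matrices with entries in $[-D,D]$. Given the points with indices outside $I$, the unscaled matrix of a frame is uniform on a set of $D^{n^2}$ integer matrices with entries in that range. So some frame is singular with probability
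$$O(t^{2n}D^{-n}\log D)=O(t^{-2}).$$
If no frame is singular, every scaled frame matrix has $|\det E|\ge(D\sqrt n)^{-n}$. Cramer's rule then gives $\kappa(A)=O(D^n)$, which proves the claim.

With probability $1-O(t^{-2})$, Theorem D therefore gives
$$N(A)=O\big(t^{8n+1/2}\log^{2n}t\big).$$
For large $t$, this is at most $t^{8n+1}$ and the failure probability is at most $1/t$.

Finally, $\kappa(A)<\infty$ forces the points to be distinct. Conditioning on distinctness can thus only increase the probability of success, and it gives the uniform distribution on $t$-element sets. ∎

## References

- [B] F. Bihan, *Polynomial systems with $\binom{n+k}{n}$ positive solutions*, arXiv:2612.02674.
- [BS] F. Bihan, F. Sottile, *New fewnomial upper bounds from Gale dual polynomial systems*, Moscow Math. J. 7 (2007).
- [BET] P. Bürgisser, A. Ergür, J. Tonelli-Cueto, *On the number of real zeros of random fewnomials*, arXiv:1811.09425.
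- [De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.
- [vdD] L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986).
- [ET] B. El Hilany, S. Tavenas, *Improved fewnomial upper bounds from Wronskians and dessins d'enfant*, arXiv:2409.01651.
- [ETT] A. Ergür, M. Telek, J. Tonelli-Cueto, *On the number of real zeros of random sparse polynomial systems*, arXiv:2306.06784.
- [FS] J. E. Fornæss, N. Sibony, *Oka's inequality for currents and applications*, Math. Ann. 301 (1995).
- [F] J. Forsgård, *Coamoebas of polynomials supported on circuits*, arXiv:1601.05468.
- [Ka] Y. R. Katznelson, *Singular matrices and a uniform bound for congruence groups of $SL_n(\mathbb Z)$*, Duke Math. J. 69 (1993).
- [Kh] A. G. Khovanskii, *Fewnomials*, Amer. Math. Soc., 1991.
- [KPT] P. Koiran, N. Portier, S. Tavenas, *A Wronskian approach to the real τ-conjecture*, J. Symbolic Comput. 68 (2015).
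- [P] K. Purbhoo, *A Nullstellensatz for amoebas*, Duke Math. J. 141 (2008).
- [WW] M. Wang, J. Wang, *Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound*, arXiv:2612.11382.
- [W] A. J. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996).
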